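\documentclass[12pt, leqno]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mfC}{\mathfrak{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Solutions of the Vlasov-Poisson system with\\ arbitrary initial and final densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Artzi, Calogero and Pankavich showed that the charge density of a smooth solution of the repulsive Vlasov-Poisson system can be small at one time and large at a later time. We prove that it can be prescribed exactly at both times, and we find the optimal range of times. Any two smooth, compactly supported densities of equal mass, with maxima below $A$ and $B$, are the densities at times $0$ and $T$ of a smooth solution, provided that $T$ does not exceed an explicit number $T_*(A,B)$. For every $T>T_*(A,B)$ this statement is false. No symmetry is assumed. In the gravitational case the densities can be prescribed for every $T>0$.
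\end{abstract}

\section{Introduction}
\subsection{The main results}
A large collection of identical particles that interact only through their mean field is described by the Vlasov-Poisson system
\begin{equation}\label{VP}
\left\{\begin{aligned}
&\partial_t f+v\cdot\nabla_x f+E\cdot\nabla_v f=0,\\
&\rho(t,x)=\int_{\R^3}f(t,x,v)\,dv,\\
&E(t,x)=\sigma\int_{\R^3}\frac{x-y}{|x-y|^3}\,\rho(t,y)\,dy.
\end{aligned}\right.
\end{equation}
The unknown $f\ge0$ is the distribution of the particles in position $x\in\R^3$ and velocity $v\in\R^3$. The sign $\sigma=1$ gives a plasma, which is our main concern, and $\sigma=-1$ gives self-gravitating matter. By a \emph{smooth solution} we mean the global classical solution \cite{LP,Pfaf} launched by nonnegative data $f_0\in C_c^\infty(\R^6)$. Its mass $M=\int\rho(t,x)\,dx$ does not depend on $t$. By a \emph{smooth density} we mean a nonnegative function in $C_c^\infty(\R^3)$ that is not identically zero.

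Ben-Artzi, Calogero \& Pankavich \cite{BCP} proved that repulsion does not keep $\rho$ and $E$ from growing from arbitrarily small to arbitrarily large values. We ask which densities can evolve into which, and in what time. The answer involves the equation $\ddot a=\frac{4\pi}{3}a^{-2}$, which governs a cold, homogeneous ball of charge density $a^{-3}$. A solution that starts from rest at the value $m>0$ reaches the value $a\geq m$ after the time
\begin{equation}\label{tau}
\tau(m,a)=\int_m^a\frac{ds}{\sqrt{\frac{8\pi}{3}\left(\frac1m-\frac1s\right)}}
=\sqrt{\frac{3m}{8\pi}}\left(\sqrt{a(a-m)}+m\arcosh\sqrt{\frac am}\right).
\end{equation}
For $A,B>0$ we define the critical time
$$T_*(A,B)=\max\left\{\tau(m,A^{-1/3})+\tau(m,B^{-1/3})\ :\ 0<m\le\min\{A^{-1/3},B^{-1/3}\}\right\}.$$
It is continuous in $(A,B)$, and \eqref{tau} shows that
\begin{equation}\label{asymp}
T_*(A,B)\sim\sqrt{\frac{3}{8\pi}}\,A^{-1/3}B^{-1/6}\qquad\text{as } B/A\to\infty.
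\end{equation}
Our first result says that, up to this time, equality of masses is the only relation between the initial and final densities.

\begin{theorem}\label{T1}
Let $\rho_0,\rho_1$ be smooth densities of equal mass with $\|\rho_0\|_\infty<A$ and $\|\rho_1\|_\infty<B$. Let $0<T\le T_*(A,B)$ if $\sigma=1$, and let $T>0$ be arbitrary if $\sigma=-1$. Then \eqref{VP} has a smooth solution with
$$\rho(0)=\rho_0\qquad\text{and}\qquad\rho(T)=\rho_1.$$
If $\rho_0$ and $\rho_1$ are radial, the solution can be taken spherically symmetric.
\end{theorem}

The admissible times do not depend on the mass, the supports or the derivatives of the two densities. The second result shows that their range cannot be enlarged. For a smooth density $\rho$, let $\langle\rho\rangle$ be the density of the homogeneous ball with the same mass $M$ and the same second moment:
\begin{equation}\label{mean}
\langle\rho\rangle=\frac{3M}{4\pi r^3},\qquad\text{where}\qquad\int|x|^2\rho\,dx=\frac35Mr^2.
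\end{equation}

\begin{theorem}\label{T2}
Let $\sigma=1$. Every nonzero smooth solution satisfies
\begin{equation}\label{nec}
T\le T_*\big(\langle\rho(0)\rangle,\langle\rho(T)\rangle\big)\qquad\text{for all }T>0.
\end{equation}
Consequently, if $T>T_*(A,B)$ and $M>0$, there are smooth radial densities $\rho_0,\rho_1$ of mass $M$, with $\|\rho_0\|_\infty<A$ and $\|\rho_1\|_\infty<B$, such that no smooth solution, symmetric or not, has $\rho(0)=\rho_0$ and $\rho(T)=\rho_1$.
\end{theorem}

Since $T_*(A,B)\to\infty$ as $A\to0$, every density can be reached from a small one at any given time.

\begin{corollary}\label{C3}
Let $C_1,T>0$, let $k\in\mathbb N$, and let $\rho_1$ be a smooth density. Then \eqref{VP} has a smooth solution with
$$\|\rho(0)\|_{C^k},\ \|E(0)\|_{C^k}\le C_1\qquad\text{and}\qquad\rho(T)=\rho_1.$$
It can be taken spherically symmetric if $\rho_1$ is radial.
\end{corollary}

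If $\rho_1$ is radial, has mass $M$ and is supported in $|x|\le r$, then $\|\rho(T)\|_\infty\ge 3M/(4\pi r^3)$ and $\|E(T)\|_\infty\ge M/r^2$. For small $r$, one solution therefore has the properties required in both main theorems of \cite{BCP}.

Theorems \ref{T1} and \ref{T2} identify exactly the triples $(A,B,T)$ for which all pairs of densities can be joined. For an individual pair they give a sufficient condition and a necessary condition on $T$, which agree in the limit of homogeneous balls. We do not determine the exact set of times for each pair.

\subsection{Background and previous results}
Rein \& Taegert \cite{RT} used homogeneous solutions to construct concentrating solutions in the gravitational case. For plasmas, Theorem 1 of \cite{BCP} gives solutions whose density and field are small at first and large at some later time. Theorem 2 of that paper prescribes the mass and the time instead of the initial smallness. Zhang \cite{Zhang} made $\rho(0)$ and $E(0)$ small in $C^k$, and Tan \cite{Tan} placed the final charge in a given spherical shell. Relativistic versions, which we do not consider, appear in \cite{BCP2,Zhang,Tan}. All of these constructions are spherically symmetric, and they estimate $\rho(T)$ rather than prescribe it.

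Prescribed densities at two times have been studied for the pressureless Euler-Poisson system. In the gravitational case this is the reconstruction problem of cosmology \cite{BFH}, for which Loeper \cite{Loeper} obtained weak solutions on the torus, together with density bounds, by minimizing a convex action. Gangbo, Nguyen \& Tudorascu \cite{GNT} treated a one-dimensional repulsive model by minimization, under a restriction on $T$. As distributions in phase space, these solutions are singular measures. Moreover, for a three-dimensional plasma the action is not bounded below.

We minimize the action only in a frozen field, and then look for a fixed point. Several of our tools are known. The density bound in Lemma \ref{Ldensity} is the Jacobian comparison for displacement interpolation due to McCann \cite{McCann} and Cordero-Erausquin, McCann \& Schmuckenschl\"ager \cite{CMS}; see \cite{BB,Lee} for Lagrangians with a potential. The use of maximal functions along trajectories follows Crippa \& De Lellis \cite{CDL}. The iteration \eqref{iter} is an additive form of Sinkhorn's alternating adjustment of marginals \cite{Sinkhorn}, and it converges by Doeblin's argument. The weighted distance behind \eqref{L} is familiar from mean field limits \cite{LaP}. The proof of Theorem \ref{T2} combines Sundman's form of the virial inequality with a classical extremal property of the homogeneous ball. The main work lies in passing from singular measures to smooth data while keeping both the exact densities and the sharp constant.

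\subsection{Characteristics}
Let $E$ be bounded and continuous on $[0,T]\times\R^3$, and log-Lipschitz in $x$ uniformly in $t$. We write $\Phi_t(z)=(X_t(z),V_t(z))$ for the solution of
$$\dot X_t=V_t,\qquad\dot V_t=E(t,X_t),\qquad\Phi_0(z)=z\in\R^6.$$
Each $\Phi_t$ is a measure-preserving homeomorphism. The endpoints of a characteristic are denoted by
$$Y_0(z)=X_0(z),\qquad Y_1(z)=X_T(z).$$
Initial data $g$ transported by this flow have the density
$$\rho_g(t,x)=\int g\big(\Phi_t^{-1}(x,v)\big)\,dv.$$
For bounded, compactly supported Borel functions $g$, we regard $\rho_g$ as defined at \emph{every} point. The image of a measure $\Pi$ under a map $F$ is written $F_\#\Pi$. We fix a nonnegative $\eta\in C_c^\infty(\R^6)$ of integral one, supported in the unit ball, and set $\eta_h=h^{-6}\eta(\cdot/h)$.

\subsection{Paper organization}
Section \ref{proofs} introduces the initial data and proves the main results. It draws on lemmas about the homogeneous ball and about transport in a frozen field. These are stated and proved in Section \ref{lemmas}, which uses only the definitions in Section \ref{class}.

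\section{Proof of the main results}\label{proofs}

\subsection{Class of initial data}\label{class}
Let $\rho_0,\rho_1,A,B,T$ be as in Theorem \ref{T1}, and let $M$ be the common mass. If $\sigma=1$, Lemma \ref{Lode} gives a positive solution of $\ddot a=\frac{4\pi}3a^{-2}$ with $a(0)=A^{-1/3}$ and $a(T)=B^{-1/3}$, and we put $q=\frac{4\pi}{3}a^{-3}$. If $\sigma=-1$, we let $a$ be the affine function with these boundary values and put $q=0$. In both cases, with $b=a^{-3}$,
$$\ddot a=qa,\qquad q\ge0,\qquad b(0)=A,\qquad b(T)=B.$$
Fix $\kappa\in(0,1)$ such that $\rho_0\le\kappa A$ and $\rho_1\le\kappa B$.

Let $K=\{|x|\le R\}$ contain the supports of $\rho_0$ and $\rho_1$ in its interior. We take $R$ so large that $K$ also supports a smooth radial density $\varrho_\circ\le\min b$ of mass $M$. Let $E_0$ be a bound for the fields of all densities of mass $M$ that do not exceed $\max b$, and set
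$$P=\frac{2R}{T}+TE_0,\qquad K'=\{|x|\le R+TP\},\qquad Q=K\times\{|v|\le P\}.$$
In a field bounded by $E_0$, a characteristic with both endpoints in $K$ has speed at most $P$ and stays in $K'$.

We define $\mfC$ to be the set of curves of densities $\varrho(t)$, $0\le t\le T$, such that
\begin{enumerate}
\item $\varrho(t)$ has mass $M$, is supported in $K'$, and satisfies $0\le\varrho(t)\le b(t)$;
\item $W_1(\varrho(t),\varrho(s))\le MP|t-s|$, where $W_1(\mu,\nu)=\sup_{\Lip\phi\le1}\int\phi\,d(\mu-\nu)$.
\end{enumerate}
This set is convex, and by the Arzel\`a-Ascoli theorem it is compact for the metric $\sup_tW_1$. Each $\varrho\in\mfC$ generates a bounded, continuous potential $U=-\sigma\varrho*|x|^{-1}$ and a field $E=\nabla U$, with
\begin{equation}\label{field}
\Delta U(t)\le3q(t),\qquad|E|\le E_0,\qquad\|\nabla E(t)\|_{L^6}\le C.
\end{equation}
The field is uniformly log-Lipschitz in $x$ and jointly continuous in $(\varrho,t,x)$. Hence $\Phi_t(z)$ and $\Phi_t^{-1}(z)$ are jointly continuous in $(\varrho,t,z)$. We suppress the dependence on $\varrho$ in the notation.

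For given $\varrho\in\mfC$, we seek initial data of the form
\begin{equation}\label{data}
f_0=(\rho_0\circ Y_0)\,(\rho_1\circ Y_1)\,G,
\end{equation}
where $G$ is a bounded Borel function on the compact set $D=\{z:Y_0(z),Y_1(z)\in K\}\subset Q$, and $f_0=0$ outside $D$. Write $\mcR G=\rho_{f_0}$, and for $x\in K$ define
$$S_0G(x)=\int\big[(\rho_1\circ Y_1)G\big](x,v)\,dv,\qquad
S_1G(x)=\int\big[(\rho_0\circ Y_0)G\big]\big(\Phi_T^{-1}(x,v)\big)\,dv.$$
All three integrals extend only over $|v|\le P$. The operators $\mcR,S_0,S_1$ are thus positive, preserve continuity, and are bounded in the supremum norm uniformly over $\mfC$. Moreover,
\begin{equation}\label{ident}
\begin{gathered}
\mcR G(0)=\rho_0S_0G,\qquad\mcR G(T)=\rho_1S_1G,\qquad\int\rho_0S_0G\,dx=\int\rho_1S_1G\,dx,\\
S_i\big((\phi\circ Y_i)G\big)=\phi\,S_iG.
\end{gathered}
\end{equation}
Our aim is to find $\varrho$ and $G\ge0$ with $S_0G=S_1G=1$ and $\mcR G=\varrho$, for which $f_0$ is smooth.

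\subsection{Proof of Theorem \ref{T1}}
We need two facts about frozen fields. First, Lemma \ref{Lapprox} solves the equations $S_iG=u_i$ up to a uniformly small error, with $G\geq0$ smooth and $\mcR G<b$. Second, by Lemma \ref{Lspread} there is $c_0>0$, independent of $\varrho\in\mfC$, such that
\begin{equation}\label{minor}
S_i(\phi\circ Y_{1-i})(x)\ge c_0\int\phi\,\rho_{1-i}\,dy
\end{equation}
for $i=0,1$, all $x\in K$ and all bounded Borel $\phi\ge0$. This inequality will let us remove the error.

\begin{proof}
\emph{Step 1: Approximate data.}
Choose $\delta>0$ so that $\delta S_i1\le1$ and $3\delta\,\mcR1\le(1-\kappa)b$ for every $\varrho\in\mfC$. Let $\eps\in(0,1)$. Its value is fixed in Step 3 and depends only on $\delta$ and the quantities in Section \ref{class}.

For a given element of $\mfC$, apply Lemma \ref{Lapprox} with $u_i=1-\delta S_i1$. The required equality of masses follows from \eqref{ident}. We obtain a nonnegative $G_*\in C_c^\infty(\R^6)$ with
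\begin{equation}\label{approx}
\|S_i(G_*+\delta)-1\|_\infty<\eps\quad(i=0,1),\qquad\mcR G_*<\frac{1+2\kappa}{3}\,b\quad\text{on }[0,T]\times K'.
\end{equation}
By continuity, the same $G_*$ satisfies \eqref{approx} for all nearby elements of $\mfC$. Cover $\mfC$ by finitely many such neighborhoods, with functions $G_j$ and a subordinate continuous partition of unity $\lambda_j$, and put
$$G^0=\delta+\sum_j\lambda_j(\varrho)G_j.$$
The conditions \eqref{approx} are convex in $G_*$. Therefore $\|S_iG^0-1\|_\infty<\eps$ for every $\varrho\in\mfC$, and
\begin{equation}\label{room}
|G-G^0|\le\delta\ \text{ on }D\qquad\Longrightarrow\qquad G\ge0\ \text{ on }D\quad\text{and}\quad\mcR G\le b.
\end{equation}

\emph{Step 2: A H\"older class and a cut-off.}
Let $0<\alpha\le\frac12$, and let $[\,\cdot\,]_\alpha$ be the H\"older seminorm on $\R^3$. For $\Lambda\ge2\|\varrho_\circ\|_\infty+\Lip\varrho_\circ$ define
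$$\mfC'=\{\varrho\in\mfC:[\varrho(t)]_\alpha\le\Lambda\text{ for all }t\}.$$
The parameters $\alpha$ and $\Lambda$ are fixed in Step 4. On $\mfC'$, convergence in $\mfC$ is equivalent to uniform convergence. Thus $\mfC'$ is a compact convex subset of $C([0,T]\times K')$, and it contains $\varrho_\circ$.

For $\varrho\in\mfC'$, the singular integral formula for $\nabla E$ shows that $\nabla E$ is jointly continuous in $(\varrho,t,x)$ and that $|\nabla E|\le\omega^2$, where $\omega^2=C(1+\Lambda/\alpha)\ge1$. For two characteristics, $\omega|X_t-X_t'|+|V_t-V_t'|$ changes at most at the exponential rate $\omega$. Hence $\Phi_t^{\pm1}$ have Lipschitz constant at most $L=2\omega e^{\omega T}$. Since $\omega$ is only of order $\alpha^{-1/2}$,
\begin{equation}\label{L}
L^\alpha\to1\qquad\text{as }\alpha\to0\text{ with }\Lambda\text{ fixed}.
\end{equation}

The Jacobian $\mcJ=|\det\partial_vX_T|$ is jointly continuous on $\mfC'\times\R^6$. Choose $j_0>0$ with $\frac{4\pi}{3}P^3j_0\max\{A,B\}\le M/4$. There is $\chi\in C_c^\infty(\R^6;[0,1])$ such that
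$$\chi=1\ \text{ on }Q\cap\{\mcJ\ge j_0\},\qquad\mcJ>0\ \text{ on }\supp\chi,$$
and such that $\chi$ depends continuously on $\varrho\in\mfC'$ in the supremum norm, with $\Lip\chi$ bounded on $\mfC'$. Indeed, take $\chi=\chi_0\cdot\big(\eta_h*(\zeta\circ\mcJ)\big)$. Here $\chi_0$ is a fixed cut-off equal to one on $Q$, the continuous function $0\le\zeta\le1$ vanishes on $[0,j_0/3]$ and equals one on $[2j_0/3,\infty)$, and $h$ is small. By compactness, a single $h$ serves for all of $\mfC'$.

Let $w$ be either $1$ or $\chi$. For $x\in K$, the area formula shows that the set
$$\mcN_x=\{X_T(x,v):|v|\le P,\ \mcJ(x,v)\le j_0\}$$
satisfies $\int_{\mcN_x}\rho_1\le M/4$. If $(x,v)\in D$ and $Y_1(x,v)\notin\mcN_x$, then $w(x,v)=1$. So \eqref{minor} yields
$$S_0(w\,\phi\circ Y_1)(x)\ge c_0\int_{K\setminus\mcN_x}\phi\,\rho_1\,dy\qquad\text{for }\phi\ge0.$$
The analogous bound holds for $S_1$: since $\Phi_T$ is symplectic, the absolute Jacobian of $v\mapsto Y_0(\Phi_T^{-1}(x,v))$ is $\mcJ\circ\Phi_T^{-1}$. In particular, $\frac34c_0M\le S_iw\le C$. Furthermore, the probability measures $\phi\mapsto S_i(w\,\phi\circ Y_{1-i})(x)/S_iw(x)$ belonging to any two points of $K$ have a common part of mass at least $c_0M/(2C)$. It follows that
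\begin{equation}\label{doeblin}
\osc_K\frac{S_i(w\,\phi\circ Y_{1-i})}{S_iw}\le\theta\,\osc_K\phi\qquad\text{for }\phi\in C(K),
\end{equation}
where $\osc=\max-\min$, and where $\theta\in[\frac12,1)$ depends only on the quantities in Section \ref{class}.

\emph{Step 3: Exact densities at both ends.}
Choose $N\ge2$ with $\theta^{N-1}\Lip\chi\le1$ on $\mfC'$. Set $w_k=1$ for $k<N$ and $w_k=\chi$ for $k\ge N$. The cut-off will produce smoothness in Step 5. We delay it so that its derivatives do not affect Step 4. Reading the indices of $S_k,Y_k,\rho_k$ modulo $2$, define $\varphi_k\in C(K)$ and $G^{k+1}\in C(D)$ for $k\geq0$ by
\begin{equation}\label{iter}
\varphi_k=\frac{1-S_kG^k}{S_kw_k},\qquad G^{k+1}=G^k+w_k\,\varphi_k\circ Y_k.
\end{equation}
By \eqref{ident} we have $S_kG^{k+1}=1$. For $k\ge1$ this implies
\begin{equation}\label{rec}
\varphi_{k+1}=-\frac{S_{k+1}(w_k\,\varphi_k\circ Y_k)}{S_{k+1}w_{k+1}}
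\end{equation}
and
$$\int\rho_k\,\varphi_k\,S_kw_k\,dx=M-\int\rho_{k-1}S_{k-1}G^k\,dx=0.$$
Thus $\min\varphi_k\le0\le\max\varphi_k$, and so $\|\varphi_k\|_\infty\le\osc\varphi_k$ for $k\ge1$. By \eqref{doeblin} and \eqref{rec}, $\osc\varphi_{k+1}\le\theta\osc\varphi_k$ for $k\ge1$, $k\ne N-1$. At $k=N-1$ we lose at most a fixed factor. Since $\|\varphi_0\|_\infty+\|\varphi_1\|_\infty\le C\eps$, we conclude that
\begin{equation}\label{geom}
\|\varphi_k\|_\infty\le C\eps\,\theta^k\qquad\text{for all }k\ge0.
\end{equation}
Neither $C$ nor $\theta$ depends on $\eps,\alpha,\Lambda,N$ or the $G_j$. We now fix $\eps$ so that $C\eps/(1-\theta)\le\delta$, and with it the functions $G_j$. Then $G^k$ converges uniformly on $D$ to a function $G$, and by \eqref{room},
\begin{equation}\label{exact}
G\ge0,\qquad S_0G=S_1G=1,\qquad\mcR G\le b.
\end{equation}

\emph{Step 4: The fixed point.}
In this step, constants may depend on the $G_j$ but not on $\alpha,\Lambda,N$ or $k$. Let $\ell_k=\|\varphi_k\|_\infty+\Lip\varphi_k$. Extended by zero, $\rho_k\varphi_k$ has Lipschitz constant at most $C\ell_k$ on $\R^3$. By \eqref{geom} and the choice of $N$,
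$$(\Lip w_k+\Lip w_{k+1})\,\|\varphi_k\|_\infty\le C.$$
Hence \eqref{iter} and \eqref{rec} give $\ell_0\le CL$ and $\ell_{k+1}\le CL(\ell_k+1)$. After enlarging $C$, we have $\ell_k\le(CL)^{k+1}$. The functions $d_k=\mcR(w_k\,\varphi_k\circ Y_k)$ therefore satisfy
$$\|d_k(t)\|_\infty\le C\theta^k,\qquad\Lip d_k(t)\le(CL)^{k+3},$$
and $\mcR G^0$ obeys the same bounds as $d_0$. We have $\mcR G=\mcR G^0+\sum_kd_k$ and $[d]_\alpha\le(2\|d\|_\infty)^{1-\alpha}(\Lip d)^\alpha$. As $\alpha\le\frac12$, there is a constant $C_0$ such that
$$[\mcR G(t)]_\alpha\le C_0\sum_{k\ge0}\theta^{k/2}(C_0L)^{\alpha(k+3)}.$$
First fix $\Lambda$ as in Step 2 with $\Lambda\ge C_0\sum_k\theta^{(k-3)/4}$. Then use \eqref{L} to fix $\alpha$ with $(C_0L)^\alpha\le\theta^{-1/4}$. With these choices, $[\mcR G(t)]_\alpha\le\Lambda$.

By \eqref{exact}, the data \eqref{data} are nonnegative and have mass $M$. Their characteristics stay in $K'$ and have speed at most $P$. Therefore $\varrho\mapsto\mcR G$ maps $\mfC'$ into itself. By induction, each $\varphi_k$ and each $d_k$ depends continuously on $\varrho$ in the supremum norm. The series converges uniformly on $\mfC'$, so the map is continuous. Schauder's theorem gives $\varrho\in\mfC'$ with $\mcR G=\varrho$.

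\emph{Step 5: Smoothness.}
Suppose that, for some non-integer $s>1$, the fixed point $\varrho(t)$ is bounded in the H\"older space $C^{s-1}$ uniformly in $t$. This is true for $s=1+\alpha$. Then $E(t)$ is bounded in $C^s$, the maps $\Phi_t^{\pm1}$ are bounded in $C^s_{\rm loc}$, and each $\varphi_k$ belongs to $C^s(K)$. Write
$$G=G^N+\chi\,(\psi_0\circ Y_0+\psi_1\circ Y_1),$$
where $\psi_i\in C(K)$ is the sum of the $\varphi_k$ with $k\ge N$ and $k\equiv i\pmod2$. The equation $S_iG=1$ reads
\begin{equation}\label{fred}
\psi_i\,S_i\chi=1-S_iG^N-\mcK_i(\rho_{1-i}\psi_{1-i}),\qquad
\mcK_i\phi(x)=\int\big[\chi\,\phi\circ Y_{1-i}\big]\big(\Phi_{iT}^{-1}(x,v)\big)\,dv.
\end{equation}
The functions $S_i\chi>0$ and $S_iG^N$ are in $C^s(K)$.

By the chain rule, $\mcK_i$ is bounded on $C^s(\R^3)$. On the other hand, $\mcJ>0$ on $\supp\chi$. After a finite partition of unity, we may therefore replace $v$ by the other endpoint of the characteristic as the variable of integration. This represents $\mcK_i$ by a compactly supported kernel of class $C^{s-1}$, so $\mcK_i$ is also bounded from $C^0$ to $C^{s-1}$.

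We interpolate between these bounds. If $\phi\in C^r$ with $0<r<s$, its Littlewood-Paley pieces satisfy $\|\phi_n\|_\infty\le C2^{-nr}$ and $\|\phi_n\|_{C^s}\le C2^{n(s-r)}$. Hence
$$\|\mcK_i\phi_n\|_{C^{s-1+\vartheta}}\le C2^{n(\vartheta s-r)}\qquad(0<\vartheta<1),$$
and $\mcK_i\phi\in C^{s-1+\vartheta}$ whenever $\vartheta<r/s$. Let $r_*$ be the supremum of the $r\le s$ for which $\psi_0,\psi_1\in C^r(K)$. Equation \eqref{fred} gives first $r_*\ge s-1>0$ and then $r_*\ge s-1+r_*/s$. This forces $r_*=s$.

Consequently $f_0\in C^r$, and $\varrho(t)=\rho_{f_0}(t)$ is bounded in $C^r$, for every $r<s$. We can thus repeat the argument with any non-integer exponent in $(s,s+1)$. By induction, $f_0\in C_c^\infty(\R^6)$. The function $f(t)=f_0\circ\Phi_t^{-1}$ is a classical solution of \eqref{VP} on $[0,T]$, so it agrees there with the global smooth solution launched by $f_0$. By \eqref{ident} and \eqref{exact}, $\rho(0)=\rho_0$ and $\rho(T)=\rho_1$.

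\emph{Step 6: Symmetry.}
Let $\rho_0,\rho_1$ be radial. The radial elements of $\mfC'$ form a nonempty compact convex set. Apply Schauder's theorem on this set to the map that sends $\varrho$ to the average of $\mcR G$ over $O(3)$. Averaging does not increase H\"older norms, so Step 5 again shows that $f_0$ is smooth. The flow of a radial field commutes with $(x,v)\mapsto(Ox,Ov)$ for $O\in O(3)$. Hence the average of $f_0(Ox,Ov)$ over $O(3)$ launches a spherically symmetric solution with density $\varrho$, and $\varrho(0)=\rho_0$, $\varrho(T)=\rho_1$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
We show that $\langle\rho(t)\rangle^{-1/3}$ accelerates at least as fast as it does for a cold homogeneous ball.

\begin{proof}
Set
$$I(t)=\int|x|^2\rho\,dx,\qquad\mathcal E(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy.$$
From \eqref{VP} we get $\dot I=2\iint x\cdot v\,f$ and $\ddot I=2\iint|v|^2f+2\mathcal E(\rho)$. The Cauchy-Schwarz inequality gives $\dot I^2\le4I\iint|v|^2f$, and therefore
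\begin{equation}\label{sundman}
\frac{d^2}{dt^2}\sqrt I\ge\frac{\mathcal E(\rho)}{\sqrt I}.
\end{equation}
Let $r=r(t)$ be as in \eqref{mean}, and let $\bar\rho$ be the homogeneous density of mass $M$ on $|x|\le r$. Its potential $\bar\phi=\bar\rho*|x|^{-1}$ satisfies $\bar\phi\ge M(3r^2-|x|^2)/(2r^3)$ everywhere, with equality for $|x|\le r$. Since $\rho$ and $\bar\rho$ have the same mass and second moment, $\int\bar\phi\,(\rho-\bar\rho)\ge0$. The Coulomb kernel is positive definite, so
$$\mathcal E(\rho)\ge\mathcal E(\bar\rho)+\int\bar\phi\,(\rho-\bar\rho)\,dx\ge\mathcal E(\bar\rho)=\frac{3M^2}{5r}.$$
Now \eqref{sundman} yields $\ddot r\ge M/r^2$. In other words, $a=\langle\rho\rangle^{-1/3}$ satisfies $\ddot a\ge\frac{4\pi}{3}a^{-2}$, and \eqref{nec} follows from Lemma \ref{Lode}.

Suppose that $T>T_*(A,B)$. Take homogeneous balls of mass $M$, centered at the origin, with densities slightly below $A$ and $B$. Mollifying them radially at a small scale gives smooth densities $\rho_0,\rho_1$ with maxima below $A,B$ and with $(\langle\rho_0\rangle,\langle\rho_1\rangle)$ as close to $(A,B)$ as we wish. Since $T_*$ is continuous, we can arrange that $T>T_*(\langle\rho_0\rangle,\langle\rho_1\rangle)$. By \eqref{nec}, no smooth solution joins them in time $T$.
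\end{proof}

\subsection{Proof of Corollary \ref{C3}}
\begin{proof}
Take $\rho_0(x)=\lambda^{-3}\rho_1(x/\lambda)$, $B=2\|\rho_1\|_\infty$ and $A=\lambda^{-3}B$. As $\lambda\to\infty$, the $C^k$ norms of $\rho_0$ and of its field are $O(\lambda^{-2})$, while $T_*(A,B)\to\infty$ by \eqref{asymp}. Theorem \ref{T1} gives the result for large $\lambda$.
\end{proof}

\section{Lemmas}\label{lemmas}
We begin with the meaning of the critical time.

\begin{lemma}\label{Lode}
Consider positive functions $a\in C^2([0,T])$ with $a(0)=A^{-1/3}$ and $a(T)=B^{-1/3}$. If $0<T\le T_*(A,B)$, one of them solves $\ddot a=\frac{4\pi}3a^{-2}$. Conversely, if one of them satisfies $\ddot a\ge\frac{4\pi}3a^{-2}$, then $T\le T_*(A,B)$.
\end{lemma}

\begin{proof}
The function $\tau(m,A^{-1/3})+\tau(m,B^{-1/3})$ is continuous in $m$ and tends to zero as $m\to0$. If $T\le T_*$, it equals $T$ for some $m$. We then take the solution that is at rest at the value $m$ at time $\tau(m,A^{-1/3})$.

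For the converse, let $a$ attain its minimum $m$ at $t_0\in[0,T]$. On $(t_0,T]$ we have $\dot a>0$, so $\dot a^2+\frac{8\pi}{3a}$ is nondecreasing and $\dot a^2\ge\frac{8\pi}3(\frac1m-\frac1a)$. By \eqref{tau}, $T-t_0\le\tau(m,a(T))$. In the same way, $t_0\le\tau(m,a(0))$.
\end{proof}

From now on $\varrho\in\mfC$ is fixed. We use the area formula in the following form \cite[3.1.8, 3.2.5]{Federer}: if a map $F$ into $\R^3$ is approximately differentiable at every point of a Borel set $\Omega\subset\R^3$, then
$$\int_\Omega|\det DF|\,dx=\int_{\R^3}\#\big(\Omega\cap F^{-1}(y)\big)\,dy.$$

The field need not be Lipschitz, but the flow can still be linearized along most characteristics. Let
$$\Gamma(t,x)=\sup_{y\ne x}\frac{|E(t,y)-E(t,x)|}{|y-x|},\qquad\lambda(z)=\exp\int_0^T\big(1+\Gamma(t,X_t(z))\big)\,dt.$$
We call $z$ \emph{regular} if $\lambda(z)<\infty$ and $E(t,\cdot)$ is differentiable at $X_t(z)$ for almost every $t$. The regular points form a Borel set. At such a point the matrix $H(t)=\nabla E(t,X_t(z))$ is symmetric and integrable in $t$. Solutions of $\ddot\xi=H\xi$ are called Jacobi fields. We let $W_z(t,s)$ be the matrix, of determinant one, that takes $(\xi,\dot\xi)(s)$ to $(\xi,\dot\xi)(t)$.

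\begin{lemma}\label{Lreg}
\begin{enumerate}
\item If $\Pi$ is a finite measure on $\R^6$ with $(X_t)_\#\Pi\le Ct^{-3}dx$ for $0<t\le T$, then $\Pi$-almost every point is regular.
\item If $z$ is regular, then for $\zeta\in\R^6$ and $s,t\in[0,T]$ the vector
$$\Phi_t\circ\Phi_s^{-1}\big(\Phi_s(z)+\zeta\big)-\Phi_t(z)$$
has length at most $\lambda(z)|\zeta|$. As $\zeta\to0$, it equals $W_z(t,s)\zeta+o(|\zeta|)$, uniformly in $s$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Morrey's inequality, $\Gamma(t)^4$ is bounded by a constant times the maximal function of $|\nabla E(t)|^4$. The maximal theorem in $L^{3/2}$ and \eqref{field} give $\|\Gamma(t)\|_{L^6}\le C$. The density of $(X_t)_\#\Pi$ has $L^{6/5}$ norm at most $Ct^{-1/2}$. Hence $\int_0^T\int\Gamma(t,X_t)\,d\Pi\,dt<\infty$. Also, $E(t)\in W^{1,6}_{\rm loc}$ is differentiable almost everywhere. The first claim follows from Fubini's theorem.

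The bound in the second claim is Gronwall's inequality. For the expansion, put
$$e(t,r)=\sup_{0<|\xi|\le r}\frac{|E(t,X_t+\xi)-E(t,X_t)-H(t)\xi|}{|\xi|}\le2\Gamma(t,X_t).$$
The difference of the two characteristics solves the Jacobi equation with a source bounded by $e(t,\lambda(z)|\zeta|)\,\lambda(z)|\zeta|$. By dominated convergence, this is $o(|\zeta|)$ in $L^1(0,T)$. A second use of Gronwall's inequality finishes the proof.
\end{proof}

Next we recall some optimal transport. For an $H^1$ path $\gamma$ define
$$\mcA(\gamma)=\int_0^T\Big(\frac12|\dot\gamma|^2+U(t,\gamma)\Big)dt,\qquad c(x,y)=\min\{\mcA(\gamma):\gamma(0)=x,\ \gamma(T)=y\}.$$
Minimizers exist and are characteristics. Adding affine functions of $t$ to a minimizer shows that $c$ is locally Lipschitz. If $D^2_xU$ is bounded, it also shows that $c$ is semiconcave in $x$, uniformly in $y$.

Let $\mu_0,\mu_1$ be finite measures of equal mass on $K$. We call a measure $\Pi$ on $\R^6$ \emph{optimal} if $(Y_i)_\#\Pi=\mu_i$ for $i=0,1$ and $\int\mcA(X_\cdot(z))\,d\Pi$ equals the minimum of $\int c\,d\pi$ over all couplings $\pi$ of $\mu_0$ and $\mu_1$. Such a measure is obtained from an optimal coupling by a measurable choice of minimizers, and it is supported in $Q$. Kantorovich duality \cite[Theorem 5.10]{Villani}, applied on the ball $\hat K=\{|x|\le R+1\}$, gives Lipschitz functions $\Psi_0,\Psi_1$ on $\hat K$ with $\Psi_0(x)=\max_{y\in\hat K}(\Psi_1(y)-c(x,y))$ and
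\begin{equation}\label{dual}
\Psi_0(\gamma(0))+\mcA(\gamma)-\Psi_1(\gamma(T))\ge0
\end{equation}
for all paths with endpoints in $\hat K$. Equality holds for the characteristics that start in $\supp\Pi$. This has two standard consequences.
\begin{enumerate}
\item[(O1)] For $0<t<T$, the map $X_t$ is injective on $\supp\Pi$. Indeed, if two of these characteristics meet at time $t$, exchange their parts after $t$. The left sides of \eqref{dual} for the two new paths add up to zero, so both paths are minimizers and hence $C^1$. The velocities at time $t$ therefore agree, and the characteristics coincide.
\item[(O2)] If $z\in\supp\Pi$ and $\Psi_i$ is differentiable at $Y_i(z)$, then $V_{iT}(z)=\nabla\Psi_i(Y_i(z))$. This is the first variation of \eqref{dual} with a free endpoint.
\end{enumerate}

The following estimate is the source of the sharp constant.

\begin{lemma}\label{Ldensity}
Let $\beta\ge0$ be a nonzero solution of $\ddot\beta=q\beta$ on $[0,T]$. Let $\mu_0,\mu_1$ be finite measures of equal mass on $K$ with $\beta(0)^3\mu_0\le dx$ and $\beta(T)^3\mu_1\le dx$. Then there is an optimal $\Pi$ such that
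$$\beta(t)^3\,(X_t)_\#\Pi\le dx\qquad\text{for all }t\in[0,T].$$
\end{lemma}

\begin{proof}
Mollifying $U$ in $x$ preserves \eqref{field}. The mollified potentials, fields and costs converge uniformly, and the flows converge locally uniformly. A weak limit of optimal measures for the mollified problems is thus optimal, and it inherits the asserted bound. So we may assume that $U$ is smooth in $x$ with bounded derivatives. The convex function $\beta$ is positive at one endpoint at least. Reversing time if necessary, we assume that $\beta(0)>0$. Then $\mu_0$ has a density, which we write as $\mu_0(x)$.

The function $\Psi_0$ is now semiconvex. By Alexandrov's theorem \cite[Theorem 14.25]{Villani}, at almost every point it has a second order expansion and its gradient has the corresponding first order expansion. By (O2), there is a Borel set $\Omega$ of such points, of full $\mu_0$-measure, on which $(x,\nabla\Psi_0(x))\in\supp\Pi$. Moreover $(X_t)_\#\Pi=(F_t)_\#\mu_0$, where $F_t(x)=X_t(x,\nabla\Psi_0(x))$. At $x\in\Omega$, the map $F_t$ has an approximate differential $J(t)$, which solves
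$$\ddot J=HJ,\qquad J(0)=\mathrm{Id},\qquad\dot J(0)=D^2\Psi_0(x).$$

We claim that $J(t)$ is invertible for $t<T$; this is Jacobi's classical argument. The second variation of \eqref{dual} gives
\begin{equation}\label{second}
\xi(0)\cdot D^2\Psi_0(x)\xi(0)+\int_0^T\big(|\dot\xi|^2+\xi\cdot H\xi\big)\,dt\ge0
\end{equation}
for all $\xi\in H^1$ with $\xi(T)=0$. Suppose that $J(t_0)e=0$ with $e\ne0$ and $0<t_0<T$. Let $\xi=Je$ on $[0,t_0]$ and $\xi=0$ afterwards. Integration by parts shows that $\xi$ gives equality in \eqref{second}. It is then a minimizer, and so solves the Jacobi equation on $(0,T)$. This is impossible for a nonzero function that vanishes on an interval.

The matrix $\Sigma=\dot JJ^{-1}$ solves $\dot\Sigma+\Sigma^2=H$ and is symmetric. For $j=(\det J)^{1/3}$ we obtain, on $[0,T)$,
$$\frac{\ddot j}{j}=\frac13\tr H-\frac13\tr(\Sigma^2)+\frac19(\tr\Sigma)^2\le\frac13\Delta U\le q.$$
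Thus $y(t)=j(t)-\mu_0(x)^{1/3}\beta(t)$ is continuous on $[0,T]$ and satisfies $\ddot y\le qy$. By hypothesis, $y(0)\ge0$ for almost every $x$. For every Borel set $\Omega'\subset\Omega$, the area formula gives
$$\beta(T)^3\mu_0(\Omega')\le\beta(T)^3\mu_1(F_T(\Omega'))\le|F_T(\Omega')|\le\int_{\Omega'}j(T)^3\,dx.$$
Hence also $y(T)\ge0$ for almost every $x\in\Omega$. Since $y$ is concave wherever it is negative, $y\ge0$ on $[0,T]$ for these $x$.

Finally, for $0<t<T$ the map $F_t$ is injective on $\Omega$ by (O1). For every Borel set $O\subset\R^3$ we conclude that
$$\beta(t)^3\mu_0\big(F_t^{-1}(O)\big)\le\int_{\Omega\cap F_t^{-1}(O)}j(t)^3\,dx\le|O|,$$
as required.
\end{proof}

We first apply this with a point mass at one end. The outcome is that \emph{every} point of $K$ emits a substantial family of characteristics that never refocus.

\begin{lemma}\label{Lspread}
There are Borel sets $\mcG_0,\mcG_1\subset\R^6$, and a constant $c_0>0$ that depends only on $q$ and $T$, such that the following hold for $i=0,1$.
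\begin{enumerate}
\item For every $x\in K$ and every bounded Borel $\phi\ge0$,
$$S_i\big(\mathbf 1_{\mcG_i}\,\phi\circ Y_{1-i}\big)(x)\ge c_0\int\phi\,\rho_{1-i}\,dy.$$
\item If $\mcN\subset\R^3$ is a Borel null set, $x\in\R^3$ and $t\in[0,T]\setminus\{iT\}$, then
$$\big|\{v:\Phi_t^{-1}(x,v)\in\mcG_i\cap Y_i^{-1}(\mcN)\}\big|=0.$$
\end{enumerate}
\end{lemma}

\begin{proof}
By time reversal it is enough to treat $i=0$. Let $\mcG_0$ be the Borel set of regular points at which $\det\partial_vX_t\ne0$ for all $t\in(0,T]$. The condition at time $t$ means that no nonzero Jacobi field vanishes at both $0$ and $t$. By Lemma \ref{Lreg}, the map $v\mapsto Y_0(\Phi_t^{-1}(x,v))$ is therefore differentiable, with invertible derivative, wherever $\Phi_t^{-1}(x,v)\in\mcG_0$. The area formula gives the second claim.

Let $\beta$ solve $\ddot\beta=q\beta$ with $\beta(0)=0$ and $\beta(T)=1$. Since $q\ge0$, this solution exists, $\dot\beta(0)>0$, and $\beta(t)\ge\dot\beta(0)t$. Put $c_0=\dot\beta(0)^3$. Given $x\in K$, apply Lemma \ref{Ldensity} with $\mu_0=|K|\delta_x$ and $\mu_1=\mathbf 1_K\,dy$. We obtain an optimal measure $\Pi=\delta_x\otimes\nu$ with $c_0t^3(X_t)_\#\Pi\le dy$. The image of $c_0\nu$ under $v\mapsto(X_t(x,v)-x)/t$ is then at most Lebesgue measure. These maps tend uniformly to the identity as $t\to0$, so $c_0\nu\le dv$.

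By Lemma \ref{Lreg}, $\Pi$-almost every point is regular. Its characteristic minimizes $\mcA$ between its endpoints. The second order Taylor remainder of $U$ at $X_t$ is bounded by $\frac12\Gamma(t,X_t)|\xi|^2$, so dominated convergence justifies the second variation:
$$\int_0^T\big(|\dot\xi|^2+\xi\cdot H\xi\big)\,dt\ge0\qquad\text{whenever }\xi(0)=\xi(T)=0.$$
As after \eqref{second}, this excludes a nonzero Jacobi field that vanishes at $0$ and at some $t_0\in(0,T)$. It remains to consider $t=T$. By the area formula, the regular points $(x,v)$ with $\det\partial_vX_T=0$ have a null image under $Y_1$. They form a $\Pi$-null set because $(Y_1)_\#\Pi\le dy$. Thus $\Pi$ is concentrated on $\mcG_0$, and
$$S_0\big(\mathbf 1_{\mcG_0}\,\phi\circ Y_1\big)(x)\ge c_0\int(\phi\rho_1)\circ Y_1\,d\Pi=c_0\int\phi\,\rho_1\,dy.$$
This is the first claim.
\end{proof}

The next lemma replaces an optimal measure by a smooth function. A little mass is lost, but the density bound is kept.

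\begin{lemma}\label{Lthick}
Let $0\le\mu_0\le\kappa A$ and $0\le\mu_1\le\kappa B$ be continuous functions on $\R^3$, supported in $K$, with equal integrals. For every $\eps>0$ there is a nonnegative $g\in C_c^\infty(\R^6)$ such that $(\mu_0\circ Y_0)(\mu_1\circ Y_1)>0$ on $\supp g$ and
$$\rho_g(0)\le\mu_0,\qquad\rho_g(T)\le\mu_1,\qquad\rho_g(t)\le\kappa b(t)\ \ (0\le t\le T),\qquad\int g\ge\int\mu_0-\eps.$$
\end{lemma}

\begin{proof}
Lemma \ref{Ldensity} with $\beta=\kappa^{-1/3}a$ gives an optimal $\Pi$ for which $(X_t)_\#\Pi$ has a density $m_t\le\kappa b(t)$. By Lemma \ref{Lreg}, $\Pi$-almost every point is regular. For $n\in\mathbb N$ and $\xi\in\R^3$ define the continuous function
$$k_n(t,z,\xi)=\int_{\R^3}\eta\Big(n\big[\Phi_t^{-1}\big(\Phi_t(z)+n^{-1}(\xi,u)\big)-z\big]\Big)\,du.$$
If $z$ is regular, Lemma \ref{Lreg} shows that the integrand vanishes for $|(\xi,u)|>\lambda(z)$. It also shows that, uniformly in $(t,\xi)$,
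$$k_n(t,z,\xi)\to k(t,z,\xi):=\int\eta\big(W_z(0,t)(\xi,u)\big)\,du.$$
Since $\det W_z=1$, we have $\int k(t,z,\xi)\,d\xi=1$.

By the theorems of Egorov and Rademacher, there is a compact set $Z\subset\supp\Pi$ of regular points, with $\Pi(Z)\ge\int\mu_0-\eps/2$, such that:
\begin{itemize}
\item $\lambda(z)\le\lambda_0$ on $Z$, for some constant $\lambda_0$;
\item $k_n\to k$ uniformly on $[0,T]\times Z\times\R^3$, so that $k$ is uniformly continuous there;
\item at each point of $Y_i(Z)$, the function $\mu_i$ is positive and $\Psi_i$ is differentiable, for $i=0,1$.
\end{itemize}
By (O1) and (O2), $X_t$ is injective on $Z$ for every $t$ in the closed interval $[0,T]$. Compactness then implies that the diameter of
$$Z_{n,t,x}=\{z\in Z:|X_t(z)-x|\le\lambda_0/n\}$$
tends to zero as $n\to\infty$, uniformly in $(t,x)$.

Let $g_n=\eta_{1/n}*(\Pi|_Z)$. A change of variables gives
$$\rho_{g_n}(t,x)=\int_{Z_{n,t,x}}n^3k_n\big(t,z,n(x-X_t(z))\big)\,d\Pi(z).$$
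This vanishes if $Z_{n,t,x}$ is empty. Otherwise, pick $z_0\in Z_{n,t,x}$. Then, with errors uniform in $(t,x)$,
\begin{align*}
\rho_{g_n}(t,x)&\le\int_{|y-x|\le\lambda_0/n}n^3\big[k(t,z_0,n(x-y))+o(1)\big]\,m_t(y)\,dy\\
&\le(1+o(1))\operatorname*{ess\,sup}_{|y-x|\le\lambda_0/n}m_t(y).
\end{align*}
In particular, $\rho_{g_n}(t)\le(1+o(1))\kappa b(t)$. For $t=iT$ we have $m_t=\mu_i$, and only points within $\lambda_0/n$ of the compact set $Y_i(Z)$ matter. As $\mu_i$ is continuous and is positive on that set, $\rho_{g_n}(iT)\le(1+o(1))\mu_i$. The condition on $\supp g_n$ holds for large $n$ for the same reason. We take $n$ large and divide $g_n$ by a factor $1+o(1)$ that dominates those above.
\end{proof}

It remains to restore the lost mass, which is small only in $L^1$. We send it along the characteristics of Lemma \ref{Lspread}, and we use convexity to pass from pointwise to uniform approximation.

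\begin{lemma}\label{Lapprox}
Let $u_0,u_1\in C(K;[0,1])$ satisfy $\int\rho_0u_0=\int\rho_1u_1$. For every $\eps>0$ there is a nonnegative $G\in C_c^\infty(\R^6)$ with
$$\|S_iG-u_i\|_\infty<\eps\quad(i=0,1),\qquad\mcR G<\kappa b+\eps\quad\text{on }[0,T]\times K'.$$
\end{lemma}

\begin{proof}
Let $g_n$ be given by Lemma \ref{Lthick} for $\mu_i=\rho_iu_i$, with loss of mass at most $1/n$. Define
$$G_n=\frac{g_n}{(\rho_0\circ Y_0)(\rho_1\circ Y_1)},\qquad r_{i,n}=u_i-S_iG_n,$$
where $G_n=0$ off $\supp g_n$. Then $G_n$ is continuous. By \eqref{ident}, $S_iG_n\le u_i$ where $\rho_i>0$, and elsewhere $S_iG_n=0$. Thus $0\le r_{i,n}\le1$ and $\int\rho_ir_{i,n}\le1/n$. Passing to a subsequence, we have $\rho_ir_{i,n}\to0$ outside a Borel null set $\mcN_i$.

On $D$ define the nonnegative Borel functions
$$G_{i,n}=\mathbf 1_{\mcG_i}\left(\frac{r_{i,n}}{S_i\mathbf 1_{\mcG_i}}\right)\circ Y_i,\qquad\tilde G_n=G_n+G_{0,n}+G_{1,n}.$$
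The first part of Lemma \ref{Lspread} gives $G_{i,n}\le(c_0M)^{-1}$, and \eqref{ident} gives $S_iG_{i,n}=r_{i,n}$. Moreover, $(\rho_i\circ Y_i)G_{i,n}\to0$ outside $\mcG_i\cap Y_i^{-1}(\mcN_i)$. By the second part of Lemma \ref{Lspread} and dominated convergence, $S_{1-i}G_{i,n}(x)\to0$ for every $x\in K$, and $\mcR G_{i,n}(t,x)\to0$ for every $x$ and every $t\in(0,T)$. Therefore
\begin{equation}\label{pointwise}
S_i\tilde G_n\to u_i\quad\text{and}\quad\limsup_{n\to\infty}\mcR\tilde G_n\le\kappa b\qquad\text{at every point}.
\end{equation}
At $t=0$ and $t=T$, the second statement follows from the first and \eqref{ident}. The functions $S_i\tilde G_n$ and $\mcR\tilde G_n$ are bounded uniformly in $n$.

In the Banach space $C(K)\times C(K)\times C([0,T]\times K')$, consider the convex cone
$$\big\{(S_0G,\,S_1G,\,\mcR G+h)\ :\ 0\le G\in C_c^\infty(\R^6),\ \ 0\le h\in C([0,T]\times K')\big\}.$$
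The lemma follows if $(u_0,u_1,\kappa b)$ lies in its closure. Suppose that it does not. By the Hahn-Banach and Riesz theorems, there are finite signed measures $\nu_0,\nu_1,p$ that define a functional which is nonnegative on the cone, while
\begin{equation}\label{sep}
\int u_0\,d\nu_0+\int u_1\,d\nu_1+\int\kappa b\,dp<0.
\end{equation}
Taking $G=0$ shows that $p\ge0$. The functional
$$\mathcal L(G)=\int S_0G\,d\nu_0+\int S_1G\,d\nu_1+\int\mcR G\,dp$$
is defined for bounded Borel $G$ and is continuous under bounded pointwise convergence. It is therefore integration against a finite signed measure on $D$. This measure is nonnegative, since $\mathcal L(G)\ge0$ for smooth $G\ge0$. Hence $\mathcal L(\tilde G_n)\ge0$ for all $n$. On the other hand, by \eqref{pointwise}, dominated convergence and Fatou's lemma, $\limsup_n\mathcal L(\tilde G_n)$ is at most the left side of \eqref{sep}. This contradiction proves the lemma.
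\end{proof}

\end{document}
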